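# An exact lifetime criterion for Hawking evaporation of AdS black holes in Lovelock massive gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lifetime of an AdS black hole with an absorbing boundary is usually estimated from the Stefan-Boltzmann law, and is taken to be infinite precisely when the final temperature vanishes. We solve the problem without geometrical optics, for quasi-static emission of a massless Dirac field with its exact greybody factors. The solution covers all dimensions, all polynomial orders in curvature, and all graviton mass couplings of spherical Lovelock-type black holes with a nondegenerate AdS vacuum. We prove that an arbitrarily large mass is lost in bounded time, and we give a necessary and sufficient algebraic condition for the total lifetime to be finite. The final temperature does not decide this question. For four-dimensional Gauss-Bonnet massive gravity we classify the final states explicitly. On an open set of couplings previously assigned a remnant, a singularity appears outside the horizon in finite time. On part of a critical line, the evolution reaches zero temperature in finite time.

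## 1 Introduction

Einstein's theory can be modified at either end of the range of scales. At long distances the graviton can be given a mass, as in dRGT massive gravity [1,2]. At short distances higher powers of the curvature can be added, as in Lovelock and quasi-topological gravity [3,4] and the four-dimensional Gauss-Bonnet limit [5]. An evaporating black hole passes through all sizes, so its history is sensitive to both modifications.

In AdS spacetime, Hawking radiation [6] removes energy if the boundary absorbs it. Using geometrical optics, Page found that the decay time of a Schwarzschild-AdS black hole is then bounded independently of its initial mass [7]. The same method has been applied to Lovelock gravity with a unique vacuum [8], massive gravity [9] and Gauss-Bonnet gravity [10].

The closest work to ours is that of Xu and Du [11]. From a scaling argument on a simplified metric, they concluded that the impact factor of a large black hole tends to the effective AdS radius, so that infinite mass is lost in finite time. They then proposed that there are two outcomes: complete evaporation if the final temperature diverges, and a remnant if it vanishes. They examined these outcomes qualitatively in Gauss-Bonnet massive gravity. However, geometrical optics fails near a cold final state, which is where the finiteness of the lifetime is decided. The exterior solution may also cease to exist before either temperature is reached.

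In this work we answer two questions with exact greybody factors, for a class of theories containing that model.

1. Is an arbitrarily large mass lost in bounded time? We prove that it always is. We also determine exactly how the impact factor approaches its limit.
2. Is the remaining lifetime finite? We prove that *it is finite if and only if either $r_+T$ does not tend to zero, or the final state has a long throat whose exponent $\nu$ is smaller than an integer $j$.* Here $r_+$ is the horizon radius and $T$ the temperature. Both $\nu$ and $j$ are read off from the mass and temperature functions.

We then apply the criterion to all couplings of Gauss-Bonnet massive gravity, which completes and corrects the classification in [11].

Several ingredients have precedents. Our lower bounds on transmission are Dirac analogues of Visser's transfer-matrix bounds [12]. It is known that an AdS$_2$ throat controls low-frequency exponents [13,14], and that late-time cooling depends on the emitted partial wave [15]. Here we need, and prove, two-sided bounds on the full sum over modes and frequencies. Branch singularities of Lovelock black holes are discussed in [16], and singular ends of evaporation in dilatonic Gauss-Bonnet gravity in [17]. Yao, Hou and Ong argued, from a Stefan-Boltzmann law with the horizon area, that zero size cannot be reached at a finite nonzero temperature [18]. We prove this for our class at the wave level.

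Section 2 describes the solutions. Section 3 treats the emission rate and large black holes. Section 4 proves the lifetime criterion, section 5 applies it to Gauss-Bonnet massive gravity, and section 6 is a summary. We set $G$, $\hbar$, $k_B$ and the speed of light to one. The notation $X\simeq Y$ means $X/Y\to1$, and $X\asymp Y$ means that $X/Y$ lies between two positive constants. The positive constants $c,C$ may change from line to line, but never depend on the current horizon radius, the frequency or the mode.

## 2 AdS black hole solutions and thermodynamics in Lovelock massive gravity

In $d\ge4$ dimensions we consider

$$
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega_{d-2}^2,\qquad r^{d-1}\big[h(\psi)+U(r)\big]=\mu_+,\qquad \psi=\frac{1-f}{r^2},\tag{1}
$$

where

$$
h(\psi)=\frac1{\ell^2}+\sum_{n=1}^K\alpha_n\psi^n,\qquad U(r)=\sum_{i=1}^{d-2}\frac{\gamma_i}{r^i}+\frac{q^2}{r^{2d-4}},\qquad \alpha_1=1,\quad \alpha_K\neq0 .
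$$

The constant $\mu_+$ is a fixed positive multiple of the mass $M$. The $\alpha_n$ are curvature couplings, the $\gamma_i$ come from the graviton mass, and $q$ is an optional charge that is held fixed. Static solutions of Lovelock, quasi-topological and massive gravity take this form [2,4,16,19,20]. We take (1) as the definition of the class and use nothing else about the action. In particular, $K$ is arbitrary.

Our one assumption on the couplings is that the Einstein branch has a nondegenerate AdS vacuum:

$$
h(-\ell_{\rm eff}^{-2})=0,\qquad h'>0\ \text{ on }\ [-\ell_{\rm eff}^{-2},0].
$$

Let $J=(\psi_-,\psi_+)$ be the largest interval containing this segment on which $h'>0$. Define

$$
\mu(r)=r^{d-1}\big[h(r^{-2})+U\big],\qquad s(r)=r^{d-3}h'(r^{-2}),\qquad \mu_b(r)=r^{d-1}\big[h(\psi_-)+U\big],
$$

with $\mu_b=-\infty$ if $\psi_-=-\infty$. A horizon at $r_+$ has $\mu_+=\mu(r_+)$. We call $r_+$ *regular* if

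$$
\mu'(r_+)>0,\qquad s>0\ \text{ on }[r_+,\infty),\qquad \mu_b(r)<\mu_+<\mu(r)\ \text{ for all }r>r_+ .\tag{2}
$$

These conditions say that the horizon is nondegenerate and that (1) has a smooth solution with $\psi\in J$ and $f>0$ outside it. All large radii are regular, because $\mu\simeq r^{d-1}/\ell^2$ and $h(\psi_-)<0$.

From (1) we have

$$
\mu(r)-\mu_+=r^{d-1}\big[h(r^{-2})-h(\psi)\big]=\int_0^{f}r^{d-3}h'\Big(\frac{1-z}{r^2}\Big)dz .\tag{3}
$$

Differentiating at the horizon gives the temperature

$$
T=\frac{\mu'(r_+)}{4\pi s(r_+)} .\tag{4}
$$

Let the horizon shrink from any regular initial radius $r_i$. It stays regular down to the first radius $r_*$ at which one of the following holds:

$$
\mu'(r_*)=0,\qquad s(r_*)=0,\qquad \mu(r_*)=\max_{r\ge r_*}\mu_b(r).\tag{5}
$$

If none occurs, we put $r_*=0$. With emission power $P$, the *lifetime* is, up to a fixed factor,

$$
t_*=\int_{r_*}^{r_i}\frac{\mu'(r_+)}{P}\,dr_+ .\tag{6}
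$$

Write $\delta=r-r_*$ and $\delta_+=r_+-r_*$. Define integers $m,j\ge0$ and constants $A_1,A_2>0$ by

$$
\mu'=A_1\delta^m\big(1+O(\delta)\big),\qquad s=A_2\delta^j\big(1+O(\delta)\big).\tag{7}
$$

Then $T\asymp\delta_+^{\,m-j}$ near the end of the evaporation.

The expansions (7) also hold when $r_*=0$. In that case $h'>0$ on $(0,\infty)$, so $\alpha_K>0$. If $q\ne0$ or $2K>d-1$, then $\mu\to+\infty$ as $r\to0$, which contradicts $\mu'>0$. Thus $\mu$ and $s$ are polynomials, and

$$
j=d-1-2K\le d-3\qquad(r_*=0).\tag{8}
$$

## 3 Cross section and emission rate of an arbitrarily large AdS black hole

Put $w=\sqrt f/r$, so that $w^2=r^{-2}-\psi$. The impact factor and the Stefan-Boltzmann power are

$$
b_c^{-1}=\sup_{r>r_+}w,\qquad P_{\rm SB}\propto b_c^{d-2}T^d .
$$

### 3.1 The impact factor

The function $Q(r)=h(r^{-2}-\ell_{\rm eff}^{-2})+U(r)$ is a polynomial in $1/r$ without constant term. If it is not zero, let $Q_0r^{-p}$ be its leading term at large $r$.

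We will show that *$b_c=\ell_{\rm eff}$ exactly for all sufficiently large masses, unless $Q_0>0$ and $p<d-1$. In that case*

$$
\frac1{b_c^2}-\frac1{\ell_{\rm eff}^2}\simeq\frac{d-1-p}{d-1}\,\frac{Q_0}{h'(-\ell_{\rm eff}^{-2})}\left(\frac{pQ_0}{(d-1)\mu_+}\right)^{p/(d-1-p)} .\tag{9}
$$

For large $r_+$ and $r\ge r_+$, equation (1) gives $h^{-1}(-U)\le\psi\le r_+^{-2}$. Hence $\psi$ lies in a fixed compact subinterval of $J$. By the mean value theorem,

$$
h'(\xi)\,\big(w^2-\ell_{\rm eff}^{-2}\big)=Q(r)-\mu_+r^{1-d},
$$

with $\xi$ between $\psi$ and $r^{-2}-\ell_{\rm eff}^{-2}$, so that $h'(\xi)\asymp1$.

If $Q\equiv0$, $Q_0<0$ or $p\ge d-1$, the right side is negative for large $\mu_+$. The supremum of $w$ is then its limit $\ell_{\rm eff}^{-1}$ at infinity.

Otherwise the right side is $O(r_+^{-p})$ wherever it is positive, and there $\xi\to-\ell_{\rm eff}^{-2}$ uniformly. We also have $Q=Q_0r^{-p}(1+O(1/r_+))$. The maximum of $Q_0r^{-p}-\mu_+r^{1-d}$ lies at $r^{d-1-p}=(d-1)\mu_+/(pQ_0)$, which is outside the horizon for large $r_+$. Evaluating it gives (9).

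For Schwarzschild-AdS in $d=4$, the right side of (9) is the familiar $1/(27M^2)$.

### 3.2 The exact emission rate

We now let the black hole emit a neutral massless Dirac field. Its angular eigenvalues have modulus $\lambda=\lambda_0,\lambda_0+1,\dots$, where $\lambda_0=(d-2)/2$, and the multiplicities satisfy $n_\lambda\asymp\lambda^{d-3}$. In the coordinate $y=\int_r^\infty dr/f$, the conformally rescaled radial equations are [21]

$$
\dot u=-i\omega u+\lambda w\,v,\qquad \dot v=i\omega v+\lambda w\,u ,\tag{10}
$$

where a dot denotes $d/dy$. The component $u$ is outgoing, $v$ is ingoing, and $|u|^2-|v|^2$ is conserved.

The system is regular at the AdS boundary $y=0$. We impose the absorbing condition that nothing enters there, $v(0)=0$. Similar dissipative conditions for bosonic fields are studied in [22]. The greybody factor and Hawking power are

$$
\Gamma_\lambda(\omega)=\frac{|u(0)|^2}{|u(\infty)|^2},\qquad P=\sum_\lambda n_\lambda\int_0^\infty\frac{d\omega}{2\pi}\,\frac{\omega\,\Gamma_\lambda(\omega)}{e^{\omega/T}+1}.\tag{11}
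$$

Introduce the measure and its total

$$
d\theta=\frac{dr}{r\sqrt f}=w\,|dy|,\qquad \Theta=\int_{r_+}^\infty d\theta ,
$$

and put $N=\max(2K,2d-4)$. We need three bounds, valid for every regular black hole.

**(a)** *For all $\omega$, $\ \Gamma_\lambda\ge e^{-2\lambda\Theta}$.*

**(b)** *If $\omega\ge2\lambda/b_c$, then $\Gamma_\lambda\ge e^{-N}$.*

**(c)** *Let $I=[r_1,r_2]$ be an exterior interval, with $r_2=\infty$ allowed, and let $I^c$ be the rest of the exterior. Put $\underline w(r)=\inf_{[r,r_2]}w$. If $\lambda w\ge2\omega$ on $I$, then*

$$
\Gamma_\lambda\le4\exp\Big[-2\lambda\big(\Theta-2\theta(I^c)-E\big)\Big],\qquad E=\frac{\omega^2}{\lambda^2}\int_I\frac{d\theta}{\underline w^{\,2}} .\tag{12}
$$

To prove these, start (10) from $(u,v)=(1,0)$ and write

$$
|u|^2+|v|^2=\cosh\chi,\qquad 2\bar uv=e^{i\phi}\sinh\chi .
$$

Then $\Gamma_\lambda=\operatorname{sech}^2(\chi(\infty)/2)$. Where $\chi>0$, equation (10) becomes

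$$
\dot\chi=2\lambda w\cos\phi,\qquad \dot\phi=2\omega-2\lambda w\coth\chi\,\sin\phi .\tag{13}
$$

*Proof of (a).* The first equation gives $\chi(\infty)\le2\lambda\Theta$, and $\operatorname{sech}^2x\ge e^{-2x}$ for $x\ge0$.

*Proof of (b).* The quantity $H=\omega\cosh\chi-\lambda w\sinh\chi\sin\phi$ obeys $\dot H=-\lambda\dot w\sinh\chi\sin\phi$. Since $\lambda w\le\omega/2$, we have $H\ge\frac12\omega\cosh\chi$, and therefore $|\dot H|\le2\lambda|\dot w|H/\omega$. Also $H(0)=\omega$ and $H(\infty)=\omega\cosh\chi(\infty)$. It follows that

$$
\cosh\chi(\infty)\le\exp\Big(\frac{2\lambda}{\omega}\int|\dot w|\,dy\Big).
$$

The total variation of $w$ is the integral, over $0<z<1/b_c$, of the number of solutions of $w(r)=z$. Each solution satisfies $r^{d-1}[h(r^{-2}-z^2)+U]=\mu_+$. After clearing denominators, this is a polynomial equation of degree at most $N$. Its top coefficient $h(-z^2)$ vanishes for only finitely many $z$. The variation is therefore at most $N/b_c$. Thus $\cosh\chi(\infty)\le e^N$, and $\Gamma_\lambda=2/(1+\cosh\chi(\infty))\ge e^{-N}$.

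*Proof of (c).* The transfer matrix of (10) across any interval lies in $SU(1,1)$. It and its inverse both have norm $e^{\chi/2}$, where $\chi$ is computed across that interval alone. Factor the full matrix into the part across $I$ and the parts on either side. Submultiplicativity of the norm, with $|\dot\chi|\le2\lambda w$, gives

$$
\chi(\infty)\ge\chi_I-2\lambda\,\theta(I^c).
$$

To bound $\chi_I$, start (13) at $r_2$, where $\chi=0$ and $\phi\to0$. The angle $\phi_0=\arcsin(\omega/\lambda\underline w)\le\pi/6$ is nondecreasing in $y$. Since $\coth\chi>1$, we have $\dot\phi<0$ at $\phi=\phi_0$ and $\dot\phi>0$ at $\phi=-\phi_0$. Hence $|\phi|\le\phi_0$ throughout $I$, and $\chi$ increases there. Using $\cos\phi\ge1-\sin^2\phi_0$ gives $\chi_I\ge2\lambda(\theta(I)-E)$. Finally $\Gamma_\lambda\le4e^{-\chi(\infty)}$, which proves (12).

Since $E\le\Theta/4$, a useful special case is

$$
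\theta(I^c)\le\frac{\Theta}{10}\quad\text{and}\quad \omega\le\frac\lambda2\inf_Iw\qquad\Longrightarrow\qquad\Gamma_\lambda\le4e^{-\lambda\Theta}.\tag{14}
$$

Together with the thermal factor, this shows that the sum (11) converges.

### 3.3 Loss of an arbitrarily large mass

Fix $c_0>0$ and suppose $b_cT\ge c_0$. For the modes with $\lambda\le\lambda_0+b_cT$, the threshold in (b) is at most $2(1+\lambda_0/c_0)T$. Each of them therefore contributes at least $cT^2$ to (11). Their total multiplicity is comparable to $(1+b_cT)^{d-2}$. Hence

$$
b_cT\ge c_0\qquad\Longrightarrow\qquad P\ge c\,b_c^{d-2}T^d .\tag{15}
$$

For large black holes $b_c\to\ell_{\rm eff}$, $T\asymp r_+$ and $\mu'\asymp r_+^{d-2}$. The integrand of (6) is then at most $C/r_+^2$. We conclude that *for every sufficiently large $R$, a black hole of any larger initial radius shrinks to $R$ in a time at most $C/R$, with exact greybody factors.*

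By (15), the integrand of (6) is also bounded on compact sets of regular radii. Only a neighbourhood of $r_*$ can make the lifetime infinite.

## 4 The final state: finite or infinite lifetime?

With the data in (7), define

$$
k=\frac{A_1}{(m+1)A_2},\qquad \nu=\frac{d-2}{r_*\sqrt k}\quad(r_*>0).\tag{16}
$$

Our main result is the following. *For every theory of section 2 and every regular initial black hole, the lifetime is given by the third column of the table. When it is finite for large initial radii, it is bounded independently of the initial mass.* The last column gives the answer obtained from the Stefan-Boltzmann law.

| Final state | Limit of $T$ | Exact greybody factors | Stefan-Boltzmann law |
|---|---|---|---|
| $r_*>0,\ m\le j$ | nonzero or $\infty$ | finite | finite |
| $r_*>0,\ m=j+1$ | $0$ | finite iff $\nu<j$ | finite iff $j\ge d-1$ |
| $r_*>0,\ m\ge j+2$ | $0$ | infinite | finite iff $j\ge(d-1)(m-j)$ |
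| $r_*=0,\ m<j$ | $\infty$ | finite | finite |
| $r_*=0,\ m=j$ | finite, nonzero | infinite | finite iff $2j>d-4$ |
| $r_*=0,\ m>j$ | $0$ | infinite | infinite |

The uniform bound follows from section 3.3. We now prove the entries, along with the late-time laws.

### 4.1 $r_*>0,\ m\le j$, or $r_*=0,\ m<j$

These are the cases in which $r_+T$ does not tend to zero. The temperature is bounded below, and we claim that $b_cT$ is too.

If $r_*>0$, equation (1) shows that $h(\psi)$ is uniformly bounded in the exterior. So is $\psi$, and hence so is $w$. This proves the claim.

If $r_*=0$, the same argument bounds $w$ for $r\ge1$. For $r_+\le r\le1$ there are two possibilities. If $\psi_-$ is finite, then $w^2\le r_+^{-2}+|\psi_-|\le CT^2$. If $\psi_-=-\infty$, then (3), (7) and (8) give

$$
h(\psi)\ge-Cr^{m+2-d}=-Cr^{-2K-(j-m-1)} .
$$

As $h\simeq\alpha_K\psi^K$ for $\psi\to-\infty$, we obtain

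$$
w^2\le Cr_+^{-2-(j-m-1)/K}\le Cr_+^{2(m-j)}\le CT^2 .
$$

This proves the claim in both possibilities.

By (15), both $P$ and $P_{\rm SB}$ are at least $cT^2$. Only a finite mass remains to be lost, so both lifetimes are finite.

### 4.2 $r_+T\to0$: the geometry near the final state

In all remaining cases, we show that there is a fixed $\delta_1>0$ such that, uniformly for small $\delta_+$,

$$
f=k\,\frac{\delta^{m+1}-\delta_+^{m+1}}{\delta^j}\big(1+O(\delta)\big)\quad(\delta_+\le\delta\le\delta_1),\qquad\qquad w\asymp1\quad(\delta\ge\delta_1).\tag{17}
$$

For small $\delta$ and $0\le z\le\delta/r$, the integrand in (3) equals $s(r)\,[1+O(zr/\delta)]$. For $r_*>0$, this holds because $h'$ has a zero of order $j$ at $r_*^{-2}$ and $r_*^{-2}-r^{-2}\asymp\delta$. For $r_*=0$, it holds because the integrand is the polynomial $\sum_n n\alpha_nr^{d-1-2n}(1-z)^{n-1}$, whose lowest power of $r$ is $r^j$.

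Put $f_0=(\mu(r)-\mu_+)/s(r)$. By (7), $f_0r/\delta=O(r\delta^{m-j})$, which is $O(\delta)$ in the present cases. The integral in (3) increases with $f$, so its solution is $f=f_0(1+O(\delta))$. Inserting (7) gives the first part of (17).

For $\delta\ge\delta_1$, the function $\psi$ is bounded as in section 4.1, so $w\le C$. By (2) and the growth of $\mu$, we also have $(\mu(r)-\mu_+)/r^{d-1}\ge c$ there. Since $h'$ is bounded on the range involved, (3) gives $w\ge c$. This completes (17).

The Stefan-Boltzmann column now follows. By (17), $b_c\asymp1$ except when $r_*=0$ and $m=j$, where $b_c^2\asymp r_+$. The integrand of (6) is accordingly comparable to $\delta_+^{\,m-d(m-j)}$ or to $r_+^{\,j-(d-2)/2}$. Testing integrability, and using (8), gives the stated conditions.

For the exact emission, define

$$
\sigma=\tfrac12(m-j-1)\quad(r_*>0),\qquad \sigma=\tfrac12(m-j+1)\quad(r_*=0).
$$

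The region $\delta\ge\delta_1$ contributes $O(1)$ to $\Theta$. In the region $\delta\le\delta_1$, with $x=\delta/\delta_+$, equation (17) gives

$$
d\theta\asymp\delta_+^{-\sigma}\,\frac{dx}{x^{1+\sigma}\sqrt{1-x^{-m-1}}}.\tag{18}
$$

Applying (a) to the lowest mode gives

$$
P\ge c\,T^2e^{-(d-2)\Theta}.\tag{19}
$$

It remains to find matching upper bounds.

### 4.3 $r_*>0,\ m\ge j+2$, or $r_*=0,\ m\ge j$

Here $\sigma>0$, so the function of $x$ in (18) is integrable on $(1,\infty)$ and $\Theta\asymp\delta_+^{-\sigma}$. We can therefore fix $\eta>0$ such that $I=\{1+\eta\le x\le1/\eta\}$ has $\theta(I^c)\le\Theta/10$ for all small $\delta_+$. On this interval, (17) gives $w\asymp T\delta_+^{-\sigma}\asymp T\Theta$.

Use (14) for $\omega\le c\lambda T\Theta$, and $\Gamma_\lambda\le1$ for larger frequencies. Then

$$
P\le CT^2\sum_\lambda\lambda^{d-3}\big(e^{-\lambda\Theta}+e^{-c\lambda\Theta/2}\big)\le CT^2e^{-c'\Theta}.
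$$

Together with (19), this gives $\ln(1/P)\asymp\delta_+^{-\sigma}$. Inserting it in (6), we find that *the lifetime is infinite, and*

$$
r_+-r_*\asymp(\ln t)^{-1/\sigma}.\tag{20}
$$

### 4.4 $r_*>0,\ m=j+1$

Now $\sigma=0$ and $T\asymp\delta_+$. Equation (17) gives

$$
d\theta=\frac{1+O(\delta)}{r_*\sqrt k}\,\frac{dx}{x\sqrt{1-x^{-m-1}}},\qquad \Theta=\frac{\ln(1/\delta_+)}{r_*\sqrt k}+O(1).\tag{21}
$$

It also gives $w\asymp\min(\delta,\delta_1)$ for $\delta\ge2\delta_+$.

For each mode, put $\delta_\omega=C_0(\delta_++\omega/\lambda)$ with a large fixed $C_0$. Suppose first that $\delta_\omega\le\delta_1$. Then $\lambda w\ge2\omega$ on $I=\{\delta\ge\delta_\omega\}$, and

$$
\theta(I^c)\le C+C\ln\frac{\delta_\omega}{\delta_+},\qquad E\le C\,\frac{\omega^2}{\lambda^2}\Big(1+\int_{\delta_\omega}^{\delta_1}\frac{d\delta}{\delta^3}\Big)\le C .
$$

Bound (c) therefore yields

$$
\Gamma_\lambda\le4\exp\Big[-2\lambda\Theta+C\lambda+C\lambda\ln\Big(1+\frac{\omega}{\lambda T}\Big)\Big].\tag{22}
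$$

If instead $\delta_\omega>\delta_1$, then $\Theta\le C+C\ln(\delta_\omega/\delta_+)$. After enlarging $C$, the right side of (22) exceeds one. So (22) holds for every $\lambda$ and $\omega$.

Since $C\ln(1+z)\le z/2+C'$ for $z\ge0$, we obtain

$$
\Gamma_\lambda\,e^{-\omega/T}\le4e^{-\lambda(2\Theta-C)}e^{-\omega/2T}.
$$

For large $\Theta$, the sum over $\lambda$ is bounded by a constant times its first term. This matches (19), and we conclude that

$$
P\asymp T^2e^{-(d-2)\Theta}\asymp T^{2+\nu},\qquad -\frac{d\delta_+}{dt}\asymp\delta_+^{\,1+\nu-j}.\tag{23}
$$

Thus *the lifetime is finite if and only if $\nu<j$.* More precisely,

$$
T\asymp t^{-1/(\nu-j)}\ \ (\nu>j),\qquad \ln\frac1T\asymp t\ \ (\nu=j),\qquad T\asymp(t_*-t)^{1/(j-\nu)}\ \ (\nu<j).\tag{24}
$$

This completes the proof of the table.

An ordinary remnant has $(m,j)=(1,0)$, and $1/\sqrt k$ is the radius of its AdS$_2$ throat. It cools as $t^{-1/\nu}$, with an exponent that depends on the couplings. The Stefan-Boltzmann law predicts $t^{-1/(d-2)}$ for all couplings.

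## 5 The final states in Gauss-Bonnet massive gravity

The model of [11,20] is (1) with $d=4$, $\mu_+=2M$ and, in units $\ell=1$,

$$
h=1+\psi+\alpha\psi^2,\qquad U=\frac\gamma r+\frac{\varepsilon}{r^2}.
$$

Our vacuum assumption is $\alpha<1/4$. Putting $\kappa=1+\varepsilon$, we have

$$
\mu=r^3+\gamma r^2+\kappa r+\frac\alpha r,\qquad s=r+\frac{2\alpha}r,
$$

and

$$
\mu'=2r\big(\gamma-g(r)\big),\qquad g=-\frac{3r}2-\frac{\kappa}{2r}+\frac{\alpha}{2r^3},\qquad g'=-\frac{3r^4-\kappa r^2+3\alpha}{2r^4}.\tag{25}
$$

The equation $\mu'=0$ is quartic, but $g'=0$ is only biquadratic. We follow a large initial black hole.

### 5.1 $\alpha<0$

Here $\mu_b=-\infty$, and $s$ has a simple zero at $r_0=\sqrt{-2\alpha}$. By (25), $g$ increases up to a nondegenerate maximum at

$$
r_1=\sqrt{\frac{\kappa+\sqrt{\kappa^2-36\alpha}}{6}}
$$

and then decreases to $-\infty$. The sign of $g'(r_0)$ shows that $r_1>r_0$ exactly when $\varepsilon>\varepsilon_c\equiv-6\alpha-\frac52$. The maximum of $g$ on $[r_0,\infty)$ is therefore

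$$
\gamma_c=\begin{cases}-2r_1-\dfrac{\kappa}{3r_1},&\varepsilon\ge\varepsilon_c,\\[3mm]-\dfrac{3r_0}{2}-\dfrac{2\kappa+1}{4r_0},&\varepsilon\le\varepsilon_c.\end{cases}\tag{26}
$$

Comparing $\gamma$ with $\gamma_c$ in (25) determines $r_*$ and $m$. Section 4 then gives *the complete classification:*

| Couplings | $r_*$ | $(m,j)$ | Evolution |
|---|---|---|---|
| $\gamma>\gamma_c$ | $r_0$ | $(0,1)$ | $T\to\infty$ in finite time |
| $\gamma<\gamma_c$ | largest zero of $\mu'$ | $(1,0)$ | remnant, $T\asymp t^{-1/\nu}$ |
| $\gamma=\gamma_c,\ \varepsilon>\varepsilon_c$ | $r_1$ | $(2,0)$ | remnant, $T\asymp(\ln t)^{-4}$ |
| $\gamma=\gamma_c,\ \varepsilon<\varepsilon_c$ | $r_0$ | $(1,1)$ | finite lifetime, finite nonzero final $T$ |
| $\gamma=\gamma_c,\ \varepsilon=\varepsilon_c$ | $r_0$ | $(2,1)$ | $T\to0$, in finite time iff $\alpha<-15/4$ |

In the second row, $\nu=(2/r_*)\sqrt{2s(r_*)/\mu''(r_*)}$.

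In the first row the evaporation is not complete. It ends at the mass $2M=r_0^3+\gamma r_0^2+(\varepsilon+\frac12)r_0$, as found in [10] for $\gamma=\varepsilon=0$. The additional small branches noted in [11] lie below the smaller zero of $\mu'$. They also end at $r_0$ with $(m,j)=(0,1)$, so their lifetime is finite.

It remains to check the last row. There $\kappa=3r_0^2-\frac32$, $\gamma=(1+12\alpha)/(2r_0)$ and $r_1=r_0$. We find

$$
A_1=-r_0\,g''(r_0)=\frac{3(1-4\alpha)}{2r_0^2},\qquad A_2=2,\qquad k=\frac{1-4\alpha}{4r_0^2},
$$

and hence

$$
\nu=\frac{4}{\sqrt{1-4\alpha}} .\tag{27}
$$

The condition $\nu<j=1$ is $\alpha<-15/4$. By (17), the limiting metric has a double zero, $f\simeq k(r-r_0)^2$.

Thus *on this half-line, the evaporation law takes an arbitrarily large black hole to a degenerate horizon in bounded time.* An example is $\alpha=-8$, $\varepsilon=91/2$, $\gamma=-95/8$, for which $r_0=4$ and $\nu=4/\sqrt{33}$. The Stefan-Boltzmann law predicts an infinite lifetime on the whole line.

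### 5.2 $0<\alpha<1/4$

Now $s>0$ everywhere, and $\mu'$ has a largest positive zero $r_c$. Since $\psi_-=-1/(2\alpha)$,

$$
\mu_b=-\beta r^3+\gamma r^2+\varepsilon r,\qquad \beta=\frac1{4\alpha}-1>0 .
$$

If $\gamma^2+3\beta\varepsilon>0$, this cubic has a local maximum at

$$
r_s=\frac{\gamma+\sqrt{\gamma^2+3\beta\varepsilon}}{3\beta},\qquad \mu_b(r_s)=r_s^2(2\beta r_s-\gamma).
$$

We have $\mu_b(r)<\mu(r)$ for all $r>0$, so the third equality in (5) can only be attained at $r_s$. Since $\mu$ increases on $(r_c,\infty)$, that equality is met before the horizon reaches $r_c$ if and only if

$$
\gamma^2+3\beta\varepsilon>0,\qquad r_s>r_c,\qquad r_s^2(2\beta r_s-\gamma)>\mu(r_c).\tag{28}
$$

*If (28) fails, the black hole approaches a remnant at $r_c$ and its lifetime is infinite.* Indeed, $j=0$ and $m\ge1$. The cooling follows (24) if $r_c$ is a simple zero, and (20) otherwise.

*If (28) holds, the curvature diverges outside the horizon in finite time, at a finite nonzero temperature.* In this case $r_*\in(r_c,r_s)$ solves $\mu(r_*)=\mu_b(r_s)$, and $m=j=0$. To see the singularity, write

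$$
f=1+\frac{r^2}{2\alpha}\big(1-\sqrt D\big),\qquad D=\frac{4\alpha\,(\mu_+-\mu_b(r))}{r^3}.
$$

Let $\Delta=\mu_+-\mu_b(r_s)\to0^+$. At $r_s$ we have $D\asymp\Delta$ and $D'=O(\Delta)$, while $D''$ tends to a positive limit. So $f$ and $f'$ stay bounded there, and $|f''|\asymp\Delta^{-1/2}$. The Ricci scalar therefore diverges at $r_s>r_*$.

We next show that *for every $\alpha\in(0,1/4)$ and every $\varepsilon$, there is a finite threshold $\gamma_b$ such that (28) holds exactly for $\gamma>\gamma_b$.* Condition (28) is equivalent to the existence of radii $0<\rho<r$ with

$$
\mu'>0\ \text{ on }[\rho,\infty),\qquad \mu(\rho)<\mu_b(r).\tag{29}
$$

This condition is open in $\gamma$. It is preserved when $\gamma$ increases, because $\partial_\gamma\mu'>0$ and $\partial_\gamma[\mu_b(r)-\mu(\rho)]=r^2-\rho^2>0$. It holds for large $\gamma$ with $\rho=1$ and $r=r_s$, since $\mu_b(r_s)\asymp\gamma^3$. It fails for very negative $\gamma$, when $r_c>1$ and $\mu_b$ decreases on $[1,\infty)$. This proves the claim.

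In [11] a remnant is predicted for all $\alpha>0$, so this phase is absent there. For an explicit example, take the parameters $\gamma=\varepsilon=1$ of their first figure, with $\alpha=1/5$ in place of $1/10$. Then $\mu'>0$ on $[1,\infty)$, and $\mu(1)=21/5<21/4=\mu_b(3)$. So (29) holds, and the remnant is never approached.

### 5.3 $\alpha=0$, and five dimensions

For $\alpha=0$ we have $\mu_b=-\infty$, $s=r$ and $\mu'=3r^2+2\gamma r+\kappa$. If $\mu'$ has a positive zero, then $j=0$ and there is a remnant. Otherwise $r_*=0$ and $j=1$, and the lifetime is finite exactly when $\kappa>0$.

For $\kappa=0$ and $\gamma>0$, we have $m=j=1$ and $T\to\gamma/2\pi$. The Stefan-Boltzmann law with cross section $b_c^2$ gives a finite lifetime here. The exact lifetime is infinite, in agreement with the principle proposed in [18].

In five dimensions this behaviour needs no tuning. With $0<\alpha<1/4$ and $q=0$,

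$$
\mu=r^4+\gamma_1r^3+(1+\gamma_2)r^2+\gamma_3r+\alpha,\qquad s=r^2+2\alpha .
$$

If the $\gamma_i$ are small and $\gamma_3>0$, then $\mu'>0$ and $\mu_b<\alpha$ for all $r>0$. Hence $r_*=0$ and $m=j=0$. On this open set of couplings, $T\to\gamma_3/(8\pi\alpha)>0$, while the lifetime is infinite and $r_+\asymp(\ln t)^{-2}$.

## 6 Summary

We have determined when the Hawking lifetime is finite for all spherical AdS black holes of the form (1) with a nondegenerate vacuum, using exact greybody factors for a massless Dirac field. An arbitrarily large mass is always lost in bounded time. The rest of the lifetime is decided by the final radius, the two integers $m$ and $j$, and in one case the throat exponent $\nu$. The rule that the lifetime is infinite exactly when the final temperature vanishes fails in both directions.

In Gauss-Bonnet massive gravity, the classification reduces to the explicit conditions (26)–(28). Besides the two outcomes considered in [11], there is an open phase in which a singularity forms outside the horizon at finite temperature. There is also a half-line of couplings on which zero temperature is reached in finite time.

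These statements concern the quasi-static evolution (6) with the absorbing condition $v(0)=0$. Adding further emitted species only increases the power, so every finite-lifetime statement survives. The infinite lifetimes and cooling exponents are proved for Dirac emission only.

We have not addressed the stability of the backgrounds, and instabilities may set in before a branch singularity is reached [16]. Any arrival at $T=0$ in finite time also violates the adiabatic condition $|dT/dt|\ll T^2$ before the end. The result (27) thus shows that the semiclassical evaporation law does not itself enforce the third law. It is not a dynamical construction of an extremal black hole like that of Kehle and Unger [23]. Whether backreaction and near-extremal quantum effects [24] restore the third law on that half-line remains open.

## References

[1] C. de Rham, G. Gabadadze and A. J. Tolley, Phys. Rev. Lett. 106 (2011) 231101.

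[2] R.-G. Cai, Y.-P. Hu, Q.-Y. Pan and Y.-L. Zhang, *Thermodynamics of black holes in massive gravity*, arXiv:1409.2369.

[3] D. Lovelock, J. Math. Phys. 12 (1971) 498.

[4] J. Oliva and S. Ray, arXiv:1003.4773; R. C. Myers and B. Robinson, arXiv:1003.5357.

[5] D. Glavan and C. Lin, Phys. Rev. Lett. 124 (2020) 081301.

[6] S. W. Hawking, Commun. Math. Phys. 43 (1975) 199.

[7] D. N. Page, *Finite upper bound for the Hawking decay time of an arbitrarily large black hole in anti-de Sitter spacetime*, Phys. Rev. D 97 (2018) 024004, arXiv:1507.02682.

[8] H. Xu and M.-H. Yung, *Black hole evaporation in Lovelock gravity with diverse dimensions*, arXiv:1904.06503.

[9] M.-S. Hou, H. Xu and Y. C. Ong, *Hawking evaporation of black holes in massive gravity*, arXiv:2008.10049.

[10] C.-H. Wu, Y.-P. Hu and H. Xu, *Hawking evaporation of Einstein-Gauss-Bonnet AdS black holes in $D\geqslant4$ dimensions*, arXiv:2103.00257.

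[11] H. Xu and Y. Du, *Gauss-Bonnet modification to Hawking evaporation of AdS black holes in massive gravity*, arXiv:2307.00565.

[12] M. Visser, *Some general bounds for 1-D scattering*, Phys. Rev. A 59 (1999) 427.

[13] T. Faulkner, H. Liu, J. McGreevy and D. Vegh, *Emergent quantum criticality, Fermi surfaces, and AdS$_2$*, arXiv:0907.2694.

[14] S. Kováčik, *Greybody factors for extremal regular black holes*, arXiv:2612.04577.

[15] S. Luo and L. A. Pando Zayas, *Quantum-corrected evaporation and absorption cross-section of near-extremal rotating black holes*, arXiv:2601.06720.

[16] X. O. Camanho and J. D. Edelstein, *Cosmic censorship in Lovelock theory*, arXiv:1308.0304.

[17] F. Corelli, M. De Amicis, T. Ikeda and P. Pani, *What is the fate of Hawking evaporation in gravity theories with higher curvature terms?*, arXiv:2205.13006.

[18] Y. Yao, M.-S. Hou and Y. C. Ong, *A complementary third law for black hole thermodynamics*, arXiv:1812.03136.

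[19] S. H. Hendi and A. Dehghani, *Criticality and extended phase space thermodynamics of AdS black holes in higher curvature massive gravity*, arXiv:1811.01018.

[20] S. Upadhyay and D. V. Singh, *Black hole solution and thermal properties in 4D AdS Gauss-Bonnet massive gravity*, arXiv:2206.12257.

[21] R. Camporesi and A. Higuchi, arXiv:gr-qc/9505009; H. T. Cho, A. S. Cornell, J. Doukas and W. Naylor, arXiv:hep-th/0701193.

[22] G. Holzegel, J. Luk, J. Smulevici and C. Warnick, *Asymptotic properties of linear field equations in anti-de Sitter space*, arXiv:1502.04965.

[23] C. Kehle and R. Unger, *Gravitational collapse to extremal black holes and the third law of black hole thermodynamics*, arXiv:2211.15742.

[24] G. J. Turiaci and C.-H. Wu, *Collapse to extremality: The third law of black hole thermodynamics in quantum gravity*, arXiv:2609.26875.
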